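\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{cor}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[lm]{Remark}

\def\GL{{\rm GL}} \def\SL{{\rm SL}} \def\SO{{\rm SO}} \def\Sp{{\rm Sp}}
\def\GSp{{\rm GSp}} \def\PGSp{{\rm PGSp}} \def\GSO{{\rm GSO}} \def\PGSO{{\rm PGSO}}
\def\Alt{{\rm Alt}} \def\Pf{{\rm Pf}} \def\Gr{{\rm Gr}} \def\vol{{\rm vol}}
\def\spin{{\rm spin}}
\def\fo{\mathfrak{o}} \def\fp{\mathfrak{p}} \def\ff{\mathfrak{f}} \def\fu{\mathfrak{u}}
\def\cL{\mathcal{L}} \def\cM{\mathcal{M}} \def\cN{\mathcal{N}} \def\cS{\mathcal{S}}
\def\bL{\mathbf{L}} \def\bM{\mathbf{M}} \def\bbC{\mathbb{C}}

\title[Paramodular vectors for $\PGSp_6$]{Paramodular vectors for generic representations of $p$-adic $\PGSp_6$: The spin conductor}
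\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an irreducible generic representation of $\PGSp_6$ over a $p$-adic field has a vector fixed by the paramodular group of type $(1,1,\fp^m)$ if and only if $2m$ is at least the conductor exponent of its degree eight spin $L$-function. The condition is necessary for every irreducible representation, and there is no restriction on $p$. This extends to Siegel modular forms of degree three the relation between paramodular level and spin conductor found by Roberts and Schmidt in degree two. In contrast with degree two, the space of vectors of minimal level need not be one-dimensional.
\end{abstract}

\maketitle

\section{Introduction}
The theory of local newforms begins with Casselman's theorem (\cite{Cas}) that the conductor of a generic representation of $\GL_2$ over a $p$-adic field $F$ is the least level at which the representation has a fixed vector. Jacquet, Piatetski-Shapiro and Shalika (\cite{JPSS}) proved the same for $\GL_r(F)$. Such theorems say in which space of modular forms a given $L$-function is to be found. For Siegel modular forms of degree two, Roberts and Schmidt (\cite{RS}) showed that the paramodular groups, which belong to polarizations of type $(1,N)$, detect the conductor of the spin $L$-function.

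Gross (\cite{Gross}) used the isomorphism $\PGSp_4\simeq\SO_5$ to conjecture a generalization to $\SO_{2n+1}$. Cheng proved the uniqueness part of this conjecture, including the absence of fixed vectors below the conductor (\cite{Ch1}), and reduced the existence part to supercuspidal representations (\cite{Ch2}). For $n\ge 3$, however, this generalization leaves Siegel modular forms behind, and it concerns the standard $L$-function. The spin $L$-function of degree three has been studied intensively (see \cite{Pol}, \cite{CG}), but we know of no earlier result that identifies its conductor with a level.

The aim of this note is to show that the classical paramodular groups of type $(1,1,N)$ give such an identification, the conductor being $N^2$.

\subsection{Paramodular groups and the spin conductor}
Let $(W,\langle\cdot,\cdot\rangle)$ be a symplectic space of dimension $6$ over $F$. Every lattice $\cL\subset W$ is an orthogonal sum
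\begin{equation}\label{E:type}
\cL=\bigoplus_{i=1}^3(\fo x_i\oplus\fo y_i),\qquad \langle x_i,y_i\rangle=\varpi^{a_i},\qquad a_1\le a_2\le a_3 .
\end{equation}
We call $(a_1,a_2,a_3)$ the \emph{type} of $\cL$, and write $K(\cL)$ for the stabilizer of $\cL$ in $\GSp(W)$. For $m\ge0$, the paramodular group $K(\fp^m)$ is the stabilizer of a lattice of type $(0,0,m)$. It is the local group attached to polarizations of type $(1,1,\fp^m)$.

The dual group of $\PGSp_6$ is ${\rm Spin}_7(\bbC)$. To an irreducible representation $\pi$ of $\PGSp_6(F)$, Gan and Savin (\cite[\S4 and Appendix C]{GS}) attach an $8$-dimensional representation $\spin\circ\phi_\pi$ of the Weil--Deligne group; see \S\ref{SS:theta}. Its $\epsilon$-factor has the form
\[
\epsilon(s,\spin\circ\phi_\pi,\psi)=\pm q^{-c_\pi\left(s-\frac12\right)},
\]
and we call $c_\pi\ge 0$ the \emph{spin conductor} of $\pi$.

\subsection{Main result}

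\begin{thmA}\label{T:main}
Let $\pi$ be an irreducible representation of $\PGSp_6(F)$, and let $m\ge0$.
\begin{itemize}
\item[(1)] If $\pi^{K(\fp^m)}\ne0$, then $c_\pi\le 2m$.
\item[(2)] If $\pi$ is generic, then $c_\pi$ is even, and
\[
\pi^{K(\fp^m)}\ne0\quad\Longleftrightarrow\quad 2m\ge c_\pi .
\]
\end{itemize}
\end{thmA}

Applying this at every prime gives the following.

\begin{cor}
Let $\Pi=\bigotimes_v\Pi_v$ be a cuspidal automorphic representation of $\PGSp_6$ over $\mathbb{Q}$, with spin conductor $C=\prod_p p^{c_{\Pi_p}}$. If $\Pi$ contains a non-zero vector of paramodular level $(1,1,N)$, then $C$ divides $N^2$. If $\Pi_p$ is generic for every prime $p$, then $C$ is a square and the converse holds.
\end{cor}

In particular, suppose that every $\Pi_p$ is generic and that $\Pi_\infty$ is a holomorphic discrete series. Then $\Pi$ is generated by a (vector-valued) Siegel cusp form for the paramodular group of type $(1,1,\sqrt C)$, and $\sqrt C$ is the least possible level.

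\begin{Remark}\noindent
\begin{itemize}
\item[(1)] The analogue of the uniqueness theorems of \cite{RS} and \cite{Ch1} is false. Proposition~\ref{P:example} gives a tempered generic $\pi$ whose space of vectors of level $c_\pi/2$ has dimension at least $3$. We do not determine this dimension in general.
\item[(2)] The definition of $c_\pi$ uses $L$-parameters for $\SO_8(F)$. These come from \cite{CKPSS} in the generic case and from \cite{Art} in general.
\end{itemize}
\end{Remark}

\subsection{Ingredients of the proof}
The proof has three ingredients:
\begin{itemize}
\item the theta lift to $\PGSO_8$ followed by triality, which turns the spin conductor into a standard conductor for $\SO_8$;
\item the doubling integrals of \cite{PSR} and \cite{LR}, which compare standard conductors with discriminants of quadratic lattices;
\item Fourier analysis in the Weil representation, which passes between quadratic lattices and paramodular groups.
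\end{itemize}
The first is due to Chenevier--Gan (\cite{CG}) and Gan--Savin (\cite{GS}). In the second, we turn a zeta integral into a polynomial and read off its degree from the functional equation, as in \cite{JPSS}, \cite{RS} and \cite{Ch1}. A M\"obius inversion shows that this polynomial is constant at the minimal level. The third ingredient is the heart of the note. It is needed because triality does not respect the Weil representation.

Our reduction to tempered representations is modelled on that of \cite{Ch1}. Theta lifts were used to transfer newforms by Atobe (\cite{At}). The groups $K_L$ below are familiar from the lattice model, and Lemma~\ref{L:beta} replaces a generation theorem of \cite[Chapter 5]{MVW} that requires $p\ne2$. Lemma~\ref{L:wave} is a finite analogue of the wave equation in Kostant's model of the minimal representation of $\SO(4,4)$ (\cite{Kos}).

\subsection{An outline of this note}
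In \S\ref{S:groups}, we recall triality and the theta correspondence. In \S\ref{S:K}, we introduce the open compact subgroups $K_L$ of $\SO_8(F)$, and in \S\ref{S:doubling} we relate them to conductors. In \S\ref{S:down}, we produce a $K_L$-fixed vector from a paramodular vector, and in \S\ref{S:up} we go in the opposite direction. In \S\ref{S:proof}, we prove Theorem~\ref{T:main} and give the example mentioned above.

\subsection{Notation and conventions}
The field $F$ is a finite extension of $\mathbb{Q}_p$, with valuation ring $\fo$, maximal ideal $\fp=\varpi\fo$ and residue field $\ff$ of order $q$. Put $\fu^0=\fo^\times$ and $\fu^m=1+\fp^m$ for $m\ge1$. The additive character $\psi$ has conductor $\fo$, and $\psi_m(x)=\psi(\varpi^{-m}x)$. Representations are smooth and complex. For a compact group $C$, we write $e_C$ for averaging over $C$.

The dual of a lattice $L$ is $L^\vee$. A lattice is \emph{integral} if the given quadratic or symplectic form takes values in $\fo$ on it, and \emph{unimodular} if moreover $L=L^\vee$. A subspace is \emph{isotropic} if the given form vanishes identically on it, and \emph{Lagrangian} if moreover it has half the dimension of the space. We use Witt's extension theorem over $\ff$, and also for primitive sublattices of unimodular lattices (\cite{Kn}). Both hold for $p=2$.

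\section{Triality and the theta correspondence}\label{S:groups}

\subsection{Orthogonal groups}
Let $V$ be the space with basis $e_1,\dots,e_4,f_1,\dots,f_4$, quadratic form $Q(\sum a_ie_i+b_if_i)=\sum a_ib_i$ and bilinear form $(x,y)=Q(x+y)-Q(x)-Q(y)$. Let $\Lambda$ be the lattice spanned by this basis, and $\Lambda'$ the span of the $e_i,f_i$ with $i\ge2$.

Put $H=\GSO(V)/F^\times$ and $H(\fo)=\GSO(\Lambda)/\fo^\times$. Let $H(\fp^m)\subset H(\fo)$ and $S(\fp^m)\subset\SO(\Lambda)$ be the principal congruence subgroups. Subgroups of $\GSO(V)$ act on representations of $H$ through their images. Let $d_t$ be the similitude that fixes the $e_i$ and multiplies the $f_i$ by $t$. Let $d'_t$ be the isometry $e_1\mapsto t^{-1}e_1$, $f_1\mapsto tf_1$ that fixes $\Lambda'$. Then
\begin{equation}\label{E:cong}
H(\fp^m)=S(\fp^m)\cdot\{d_t\mid t\in\fu^m\}.
\end{equation}

\subsection{Parabolic subgroups}
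Let $P=MN$ be the stabilizer of the span of $e_1,\dots,e_4$, and let $\bar N$ be opposite to $N$. The groups $N$ and $\bar N$ consist of the elements
\[
n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad \bar n(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix}\qquad(b\in\Alt(F)),
\]
where $\Alt$ denotes the alternating $4\times4$ matrices. Put $\xi\cdot b=\sum_{i<j}\xi_{ij}b_{ij}$ for $\xi,b\in\Alt$. We identify the standard Levi subgroup of $P$ in $\SO(V)$ with $\GL_4(F)$. For $m\ge1$, let
\[
\Gamma_0(\fp^m)=\bar N(\fp^m)\,\GL_4(\fo)\,N(\fo)
\]
be the group of elements of $\SO(\Lambda)$ that lie in $P$ modulo $\fp^m$.

Let $P'=M'N'$ be the stabilizer of $Fe_1$. The opposite unipotent radical $\bar N'$ consists of the maps
\[
\bar n'(y):\quad e_1\mapsto e_1+y-Q(y)f_1,\qquad z\mapsto z-(z,y)f_1,\qquad f_1\mapsto f_1,
\]
where $y,z\in F\Lambda'$. Exchanging $e_1$ and $f_1$ defines $n'(y)\in N'$. Finally, let $P''$ be the stabilizer of $Fe_1+Fe_2$.

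\subsection{Triality}\label{SS:triality}
The group $H$ is the adjoint Chevalley group of type $D_4$. The parabolic subgroups $P$ and $P'$ correspond to two of the three outer nodes of its Dynkin diagram, and $P''$ to the central node. Let $\tau$ be the pinned involution, defined over $\fo$, that exchanges these two outer nodes. It preserves $H(\fo)$, $H(\fp^m)$ and $P''$. It exchanges
\[
M\leftrightarrow M',\qquad N\leftrightarrow N',\qquad \bar N\leftrightarrow\bar N',\qquad d_t\leftrightarrow d'_t,
\]
the last because $t\mapsto d_t^{-1}$ and $t\mapsto d_t'^{-1}$ are the corresponding fundamental coweights.

On $N'(\fo)$, the map $\tau$ is an $\fo$-linear isomorphism $\Lambda'\simeq\Alt(\fo)$. If it carries the linear form $y\mapsto(\eta,y)$ to $b\mapsto\xi\cdot b$, then
\begin{equation}\label{E:Pf}
\Pf(\xi)=(\text{a fixed unit})\cdot Q(\eta).
\end{equation}
Indeed, the Levi subgroup has only one semi-invariant quadratic form up to scalars, and both $\Pf$ and $Q$ are non-zero modulo $\fp$. The same holds for $\bar N'(\fo)$.

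\subsection{The theta correspondence}\label{SS:theta}
Let $\omega$ be the Weil representation of the group of pairs $(g,h)\in\GSp(W)\times\GSO(V)$ whose similitude factors have product $1$ (see \cite{MVW}, \cite{Rob}). We use two standard models.

The \emph{first model} is the Schwartz space $\cS(W^4)$. Here $\Sp(W)$ and $\GL_4(\fo)$ act linearly, and
\[
\omega(n(b))\varphi(T)=\psi(\Gr(T)\cdot b)\,\varphi(T),\qquad\Gr(T)=(\langle T_i,T_j\rangle)_{i,j}.
\]
The element $w_0\in\SO(\Lambda)$ that exchanges $e_i$ and $f_i$ for all $i$ acts by the Fourier transform. Every $g\in\GSp(W)$ with unit similitude factor belongs to a pair $(g,h)$ that acts by $\varphi\mapsto\varphi\circ g^{-1}$, where $h$ has image $d_t$ in $H$ for some $t\in\fo^\times$.

The \emph{second model} is $\cS(V^3)$. It is obtained from the first by choosing a basis as in \eqref{E:type} and taking the Fourier transform in the $x_i$-coordinates. Here $\SO(V)$ acts linearly. So does each $h\in\GSO(\Lambda)$, when it is paired with the similitude that fixes the $y_i$ and scales the $x_i$.

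Let $\pi$ be an irreducible tempered representation of $\PGSp_6(F)$; it is self-dual. Put
\[
\sigma=(\omega\otimes\pi)_{\Sp(W)},\qquad \sigma'=\sigma\circ\tau,
\]
and write $[\varphi,v]\in\sigma$ for the image of $\varphi\otimes v$. The group $H$ acts on $\sigma$ by $\sigma(h)[\varphi,v]=[\omega(g,h)\varphi,\pi(g)v]$. We use the following known facts.
\begin{itemize}
\item[(F1)] The representation $\sigma$ is zero, or irreducible and tempered; see \cite[Appendix C]{GI} and \cite[\S5]{AG}, and \cite{Rob} for the passage to similitudes. If $\pi$ is generic, then $\sigma$ is non-zero and generic (\cite{GS}).
\item[(F2)] If $\sigma\ne0$, then $\sigma'|_{\SO(V)}$ is a finite sum of irreducible tempered representations, each with standard parameter $\spin\circ\phi_\pi$. This is the construction of the spin lifting in \cite{GS}.
\item[(F3)] The parameters of \cite{GS} are compatible with parabolic induction and the Langlands classification. In particular, $c_\pi$ does not change when the inducing data of $\pi$ are twisted by an unramified character.
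\end{itemize}

\section{Open compact subgroups}\label{S:K}
Let $(E,G)$ be $(V,\SO(V))$ or $(W,\Sp(W))$. For an integral lattice $L\subset E$, put
\[
K_L=\{g\in G\mid (g-1)L^\vee\subset L\},\qquad d(L)={\rm length}(L^\vee/L).
\]
We need two families of lattices in $V$.

\subsection{First family}
For $\mathbf{n}=(n_1,\dots,n_4)$ with all $n_i\ge0$, put
\[
L_{\mathbf n}=\bigoplus_i(\fo e_i\oplus\fp^{n_i}f_i),\qquad K_{\mathbf n}=K_{L_{\mathbf n}},\qquad
\bar N_{\mathbf n}=\{\bar n(b)\mid b_{ij}\in\fp^{n_i+n_j}\}.
\]
Then $d(L_{\mathbf n})=2\sum n_i$ and $\bar N_{\mathbf n}\subset K_{\mathbf n}\subset\SO(\Lambda)$.

\begin{lm}\label{L:decomp}
\begin{itemize}
\item[(1)] $K_{\mathbf n}\cap\Gamma_0(\fp)=(\bar N_{\mathbf n}\cap\bar N(\fp))\,(K_{\mathbf n}\cap P)$.
\item[(2)] If $n_1,n_2,n_3\ge1$, then $K_{\mathbf n}\subset\Gamma_0(\fp)$.
\item[(3)] If $n_1,n_2\ge1$ and $n_3=n_4=0$, then $K_{\mathbf n}\cap\Gamma_0(\fp)$ and $\bar N_{\mathbf n}$ generate $K_{\mathbf n}$.
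\end{itemize}
\end{lm}

\begin{proof}
If $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in K_{\mathbf n}$, then $A_{ij}\in\delta_{ij}+\fp^{n_j}$ and $C_{ij}\in\fp^{n_i+n_j}$. If also $g\in\Gamma_0(\fp)$, then $A^{-1}$ is integral and satisfies the same congruences as $A$. Hence $\bar n(CA^{-1})\in\bar N_{\mathbf n}\cap\bar N(\fp)$, which gives (1).

Modulo $\fp$, the group $K_{\mathbf n}$ fixes $e_i$ whenever $n_i\ge1$, and it preserves each of the two families of Lagrangians. Each family has exactly one member containing $e_1,e_2,e_3$, which gives (2). Each family has $q+1$ members containing $e_1,e_2$. For the family of $\langle e_1,\dots,e_4\rangle$, they are permuted transitively by the group $\SL_2(\fo)$ generated by the $n(b)$ and $\bar n(b)$ with $b$ integral and supported on $b_{34}=-b_{43}$. This gives (3).
\end{proof}

\subsection{Second family}
Put $u=e_2+f_2$, so that $Q(u)=1$, and let
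\[
L(m)=\{x\in\Lambda\mid(x,u)\in\fp^m\}\qquad(m\ge0).
\]
Then $L(m)^\vee=\Lambda+\fp^{-m}u$. It follows that $d(L(m))=2m$ and
\[
K_{L(m)}=\{g\in\SO(\Lambda)\mid gu\equiv u\bmod\fp^m\Lambda\}.
\]
For the inclusion $\supset$, note that $gu=u+\varpi^mz$ forces $(z,u)=-\varpi^mQ(z)$.

\begin{lm}\label{L:cyclic}
Let $m\ge1$.
\begin{itemize}
\item[(1)] The integral lattices containing $L(m)$ are the $L(m')$ with $m'\le m$. The isotropic subspaces of $L(m)/\fp L(m)$ have dimension at most $4$.
\item[(2)] The groups $K_{L(m)}$ and $N'(\fp^{m-1})$ generate $K_{L(m-1)}$.
\end{itemize}
\end{lm}

\begin{proof}
The lattice $L(m)$ is the orthogonal sum of three unimodular hyperbolic planes and $\{ae_2+bf_2\in\Lambda\mid a+b\in\fp^m\}$. An integral overlattice splits off the same three planes. Its remaining vectors $ae_2+bf_2$ satisfy $ab\in\fo$ and $a-b\in\fo$, so $a,b\in\fo$. Since $\Lambda/L(m)$ is cyclic, the first claim follows. On the binary summand of $L(m)$, the form $Q$ reduces to $-a^2$. This gives the second claim.

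For (2), let $K'$ be the group generated. If $m=1$, then $K'$ contains $S(\fp)$, the $d'_t$ with $t\in\fo^\times$, the group $N'(\fo)$ and its conjugate $\bar N'(\fo)$. These generate $\SO(\Lambda)$.

If $m\ge2$, the map $g\mapsto\varpi^{1-m}(gu-u)$ embeds $K_{L(m-1)}/K_{L(m)}$ in $u^\perp\subset\Lambda/\fp\Lambda$. It is additive on $S(\fp^{m-1})$, and it sends $N'(\fp^{m-1})$ onto $\ff e_1$. The stabilizer of $u$ is transitive on the isotropic lines of $u^\perp$, and these lines span $u^\perp$. Hence $K'$ maps onto $u^\perp$.
\end{proof}

\section{Doubling integrals}\label{S:doubling}

\subsection{An inversion formula}

\begin{lm}\label{L:finite}
Let $B$ be a split quadratic space or a symplectic space over $\ff$, of dimension $2r\le8$, and let $Y_0$ be a Lagrangian. Let $t\in\bbC$ satisfy $|t|>q^3$ in the quadratic case, and let $t=q^4$ in the symplectic case. Then, on the set of Lagrangians of $B$, the characteristic function of $\{Y\mid Y\cap Y_0=0\}$ is a linear combination of the functions $Y\mapsto t^{\dim(Y\cap Y')}$, with $Y'$ Lagrangian.
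\end{lm}

\begin{proof}
Consider the matrix $A(t)=(t^{\dim(Y\cap Y')})_{Y,Y'}$. For an integer $l\ge0$, the matrix $A(q^l)$ is the Gram matrix of the characteristic functions of the sets $Y^l\subset B^l$. For $l=4$ these functions are linearly independent, since each $Y$ is spanned by four vectors. This settles the symplectic case.

In the quadratic case, restrict $A(t)$ to the functions of $\dim(Y\cap Y_0)$. These are the invariants of the stabilizer of $Y_0$, and they form a space of dimension $r+1$. The determinant of the restriction is a monic polynomial in $t$ of degree $r(r+1)$.

For $0\le l<r$, the image of $A(q^l)$ lies in the span of the characteristic functions of the sets $\{Y\mid Y\supset U\}$, with $U$ isotropic of dimension $l$. The stabilizer of $Y_0$ has $l+1$ orbits on such $U$. So the restriction has rank at most $l+1$, and the determinant vanishes to order at least $r-l$ at $t=q^l$. The same is true at $t=-q^l$, because
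\[
\dim(Y\cap Y')\equiv\dim(Y\cap Y_0)+\dim(Y'\cap Y_0)+r\pmod 2
\]
shows that $A(-t)$ is conjugate to $\pm A(t)$. This accounts for all $r(r+1)$ zeros. Hence the restriction is invertible for $|t|>q^{r-1}$.
\end{proof}

Let $(E,G)$ be as in \S\ref{S:K}. Give $E\oplus E$ the difference of the forms on its two summands, and give $E$ the Haar measure for which unimodular lattices have volume $1$. For a lattice $\bM\subset E\oplus E$, put
\[
\nu_{\bM}(g)=\vol\{x\in E\mid(x,gx)\in\bM\}\qquad(g\in G).
\]
An integral lattice $L\subset E$ defines the unimodular lattice
\[
\bL=\{(x,y)\in L^\vee\oplus L^\vee\mid x-y\in L\}.
\]
The function $\nu_{\bL}$ is bi-$K_L$-invariant and has compact level sets. Its maximum is $\vol(L^\vee)=q^{d(L)/2}$, and this is attained exactly on $K_L$.

\begin{lm}\label{L:inversion}
Suppose that the isotropic subspaces of $L/\fp L$ have dimension at most $4$. Let ${\rm Re}(k)>3$ if $E=V$, and let $k=4$ if $E=W$. Then the characteristic function of $K_L$ is a finite linear combination of functions $\nu_{\bM}^k$, with $\bM$ unimodular and $\bM\supset L\oplus0$.
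\end{lm}

\begin{proof}
Let $Y$ be the graph of $g\in G$. The image $Y_1$ of $Y\cap\bL$ in $\bL/\fp\bL$ is a Lagrangian. Let $Z\simeq L/\fp L$ be the image of $0\oplus L$. The first projection $\bL\to L^\vee$ is onto with kernel $0\oplus L$, and $g\in K_L$ if and only if it maps $Y\cap\bL$ onto $L^\vee$. By Nakayama's lemma, this means $Y_1\cap Z=0$. M\"obius inversion therefore gives
\[
\vol(L^\vee)^k\,1_{K_L}(g)=\sum_U\mu(U)\,1_{U\subset Y_1}\,\nu_{\bL}(g)^k .
\]
Here $U$ runs over the isotropic subspaces of $Z$, and $\mu$ is the M\"obius function of the poset of subspaces.

Fix $U$, of dimension $r\le4$, and let $\bL_U\subset\bL$ be the inverse image of $U^\perp$. It contains $L\oplus0$. The quotient $B=\bL_U^\vee/\bL_U$, with the form multiplied by $\varpi$, is a split space of dimension $2r$ over $\ff$. Its Lagrangians are the images $\bar\bM$ of the unimodular lattices $\bM\supset\bL_U$. The image $\bar Y$ of $Y\cap\bL_U^\vee$ in $B$ is also a Lagrangian, and
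\[
\nu_{\bM}(g)=q^{\dim(\bar Y\cap\bar\bM)}\,\nu_{\bL_U}(g).
\]
Now $U\subset Y_1$ holds if and only if $Y\cap\bL\subset\bL_U$, that is, $\bar Y\cap\bar\bL=0$. In this case $\nu_{\bL}(g)=\nu_{\bL_U}(g)$. So Lemma~\ref{L:finite}, with $t=q^k$, expresses the term of $U$ through the $\nu_{\bM}^k$ with $\bM\supset\bL_U$.
\end{proof}

\subsection{Conductors and discriminants}
Let $\rho$ be an irreducible tempered representation of $\SO(V)$. Write $L(s,\rho)$, $\gamma(s,\rho,\psi)$ and $c(\rho)$ for the $L$-factor, the $\gamma$-factor and the conductor exponent of its standard parameter. For an integral lattice $L\subset V$, consider the endomorphism
\[
Z_L(s)=\vol(K_L)^{-1}\int_{\SO(V)}\nu_{\bL}(g)^{s+\frac72}\,\rho(g)\,dg
\]
of $\rho^{K_L}$. If $\Delta\subset V\oplus V$ is the diagonal, then $Z_L(s)$ is the doubling integral of the section $x\mapsto\vol(\Delta\cap x\bL)^{s+7/2}$ on $\SO(V\oplus V)$.

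We recall the following from \cite{PSR}, \cite{LR} and \cite{Yam}. (They work with full orthogonal groups; we use sections supported on the identity component.) Doubling integrals are rational in $q^{-s}$. For tempered representations they converge absolutely when ${\rm Re}(s)>-\frac12$, and this also holds for $\Sp(W)$. Applying the intertwining operator to a section multiplies its integral by $\pm\gamma(s+\frac12,\rho,\psi)$ times a factor independent of $\rho$. Finally, if $\rho^{K_\Lambda}\ne0$, then
\[
Z_\Lambda(s)=L(s+\tfrac12,\rho)/b(s),\qquad b(s)=\prod_{i=1}^4(1-q^{1-2i-2s})^{-1}.
\]

All unimodular lattices in $V\oplus V$ are conjugate, so our sections are translates of a single spherical section. The intertwining operator therefore acts on them by a factor independent of $L$. Comparison with the unramified case now gives, for all $\rho$ and $L$,
\begin{equation}\label{E:FE}
b(-s)Z_L(-s)=\pm\gamma(s+\tfrac12,\rho,\psi)\,b(s)Z_L(s).
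\end{equation}

\begin{prop}\label{P:conductor}
\begin{itemize}
\item[(1)] If $\rho^{K_L}\ne0$, then $c(\rho)\le d(L)$.
\item[(2)] If $m$ is the least integer with $\rho^{K_{L(m)}}\ne0$, then $c(\rho)=2m$.
\end{itemize}
\end{prop}

\begin{proof}
Put $X=q^{-s}$, $d=d(L)$ and
\[
\Xi(X)=q^{-\frac d2\left(s+\frac72\right)}\,\frac{b(s)Z_L(s)}{L(s+\frac12,\rho)} .
\]
This is a rational function with values in ${\rm End}(\rho^{K_L})$. It is holomorphic for $|X|\le1$, and $\Xi(0)=1$ because $\nu_{\bL}$ attains its maximum exactly on $K_L$. By \eqref{E:FE},
\begin{equation}\label{E:Xi}
\Xi(X)=\pm X^{d-c(\rho)}\,\Xi(X^{-1}).
\end{equation}
So $\Xi$ is a polynomial with leading term $\pm X^{d-c(\rho)}$. This proves (1), and also (2) for $m=0$.

Now let $L=L(m)$ with $m\ge1$ minimal, and suppose that $d>c(\rho)$. Then $\det\Xi$ has a non-zero root. By \eqref{E:Xi} it has one with $|X|\le1$. Hence $Z_L(s_0)v=0$ for some $s_0$ with ${\rm Re}(s_0)\ge0$ and some $0\ne v\in\rho^{K_L}$. Put $k=s_0+\frac72$. We claim that
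\begin{equation}\label{E:claim}
\int_{\SO(V)}\nu_{\bM}(g)^k\rho(g)v\,dg=0
\end{equation}
for every unimodular $\bM\supset L\oplus0$, the integral being paired with smooth vectors. By Lemma~\ref{L:cyclic}(1) and Lemma~\ref{L:inversion}, the claim implies $v=0$, a contradiction.

By Lemma~\ref{L:cyclic}(1), we have $\bM\cap(V\oplus0)=L(m')\oplus0$ for some $m'\le m$. If $m'<m$, then $\nu_{\bM}$ is right invariant under $K_{L(m')}$, and \eqref{E:claim} follows from $\rho^{K_{L(m')}}=0$.

If $m'=m$, then $L\oplus0$ is primitive in the isometric lattices $\bL$ and $\bM$. By Witt's theorem, $\bM=(1,h)\bL$ for some $h\in{\rm O}(V)$. The reflection $r$ in $e_1+f_1$ satisfies $(1,r)\bL=\bL$, so we may take $h\in\SO(V)$. Then $\nu_{\bM}(g)=\nu_{\bL}(h^{-1}g)$, and the integral in \eqref{E:claim} is a multiple of $\rho(h)Z_L(s_0)v=0$.
\end{proof}

\section{From paramodular vectors to quadratic lattices}\label{S:down}
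In this section and the next, $\pi$ is irreducible and tempered, and $\sigma,\sigma'$ are as in \S\ref{SS:theta}. The aim of this section is the following.

\begin{prop}\label{P:down}
If $\pi^{K(\fp^m)}\ne0$, then $\sigma'^{\,K_L}\ne0$ for some integral lattice $L\subset V$ with $d(L)\le2m$.
\end{prop}

Call a function $\beta:\Lambda/\fp^m\Lambda\to\sigma$ \emph{harmonic of level $m$} if
\begin{itemize}
\item[(H1)] $\beta(hz)=\sigma(h)\beta(z)$ for $h\in\GSO(\Lambda)$;
\item[(H2)] $\beta(z)=0$ unless $Q(z)\in\fp^m$;
\item[(H3)] $\beta(z)=q^{-4m}\sum_{z'}\psi_m((z,z'))\,\beta(z')$.
\end{itemize}
By (H1), such a function is invariant under multiplication by $\fo^\times$.

\begin{lm}\label{L:beta}
If $\pi^{K(\fp^m)}\ne0$, then there is a non-zero harmonic function of level $m$.
\end{lm}

\begin{proof}
Let $\cL$ have type $(0,0,m)$, and let $0\ne v\in\pi^{K(\cL)}$. Let $\cS_{\cL}\subset\cS(W^4)$ be the space of $\cL^4$-periodic functions supported on $(\cL^\vee)^4$. We first show that $[\cS_{\cL},v]\ne0$.

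The isotropic subspaces of $\cL/\fp\cL$ have dimension at most $4$, and $K_{\cL}$ fixes $v$. By Lemma~\ref{L:inversion}, there is a unimodular $\bM\supset\cL\oplus0$ such that
\[
\int_{\Sp(W)}\nu_{\bM}(g)^4\,\langle\pi(g)v,v\rangle\,dg\ne0 .
\]
The characteristic function of $\bM^4$ is a finite sum $\sum\varphi_i\otimes\varphi'_i$ with $\varphi_i\in\cS_{\cL}$ and $\varphi_i'\in\cS(W^4)$. Hence $\nu_{\bM}(g)^4=\sum_i\int_{W^4}(\omega(g)\varphi_i)\,\varphi'_i$. The linear forms
\[
\varphi\otimes v'\longmapsto\int_{\Sp(W)}\Big(\int_{W^4}(\omega(g)\varphi)\,\varphi'_i\Big)\langle\pi(g)v',v\rangle\,dg
\]
are doubling integrals at $s=\frac12$, so they converge absolutely. They factor through $\sigma$. Therefore $[\varphi_i,v]\ne0$ for some $i$.

In the second model, after rescaling the third variable, $\cS_{\cL}$ becomes
\[
1_\Lambda\otimes1_\Lambda\otimes\bbC[\Lambda/\fp^m\Lambda].
\]
The subgroup $\SL(\fo x_3\oplus\fo y_3)$ of $K(\cL)$ acts on the last factor. Its upper unipotent elements multiply by $\psi_m(aQ(z))$ with $a\in\fo$, and its Weyl element acts by the Fourier transform in (H3). Put $\beta(z)=[1_\Lambda\otimes1_\Lambda\otimes\delta_z,v]$. This function is non-zero, and (H1)--(H3) follow from the $K(\cL)$-invariance of $v$.
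\end{proof}

\begin{lm}\label{L:wave}
Let $\beta$ be harmonic of level $m\ge1$, and put $w=\beta(e_1)$. Under $\sigma'$, the vector $w$ is fixed by $\Gamma_0(\fp^m)$. Write
\[
w=\sum_{\xi\in\Alt(\fo/\fp^m)}w_\xi,\qquad \sigma'(\bar n(b))w_\xi=\psi_m(\xi\cdot b)\,w_\xi\quad(b\in\Alt(\fo)).
\]
Then $w_\xi=0$ unless $\Pf(\xi)=0$ in $\fo/\fp^m$.
\end{lm}

\begin{proof}
Under $\sigma$, the vector $w$ is fixed by the elements of $H(\fo)$ that lie in $P'$ modulo $\fp^m$. Applying $\tau$ gives the first claim.

The component of $w$ for the character $\psi_m((\eta,\cdot))$ of $\bar N'(\fo)$ is a multiple of
\[
\sum_{y\in\Lambda'/\fp^m\Lambda'}\psi_m(-(\eta,y))\,\beta(e_1+y-Q(y)f_1)
=\sum_{y}\sum_{a\in\fo/\fp^m}\psi_m(-(\eta,y))\,\beta(e_1+y+af_1),
\]
where the equality uses (H2). Insert (H3). The sums over $y$ and $a$ leave only terms $\beta(z')$ with $z'\in\eta+\fo f_1$. For these, $Q(z')=Q(\eta)$. So the component vanishes unless $Q(\eta)\in\fp^m$, and we conclude by \eqref{E:Pf}.
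\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:down}]
We show by induction on $m$ that the conclusion follows from the existence of a non-zero harmonic $\beta$ of level $m$. If $\beta(0)\ne0$, take $L=\Lambda$. This covers $m=0$, so assume that $m\ge1$ and $\beta(0)=0$.

The primitive $z$ with $Q(z)\in\fp^m$ form a single orbit modulo $\fp^m$. So if $\beta(e_1)=0$, then $\beta$ is supported on $\fp\Lambda$. By (H3) it is then $\fp^{m-1}\Lambda$-periodic. This forces $m\ge2$, and $z\mapsto\beta(\varpi z)$ is non-zero and harmonic of level $m-2$.

We may therefore assume that $w=\beta(e_1)\ne0$. The set of $\xi$ with $w_\xi\ne0$ is stable under $\GL_4(\fo)$. By Lemma~\ref{L:wave}, each of its orbits contains an element whose only possibly non-zero entries above the diagonal are
\begin{equation}\label{E:normal}
\xi_{12}=\varpi^j,\quad\xi_{34}=\varpi^{j'},\qquad0\le j\le j'\le m,\quad j+j'\ge m .
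\end{equation}
In the first two cases below, groups act through $\sigma'$.

\smallskip\noindent\emph{Case 1: $m\ge2$, and $j=0$ occurs.}
The vector $e_{\bar N(\fp^{m-1})}w=e_{\Gamma_0(\fp^{m-1})}w$ is fixed by $\Gamma_0(\fp^m)$. Subtracting it from $w$, we may assume that $w_\xi=0$ for all $\xi\equiv0\bmod\fp$. Take $\mathbf n=(m-1,1,0,0)$ and put $w'=e_{K_{\mathbf n}\cap\Gamma_0(\fp)}w$. By Lemma~\ref{L:decomp}(1), $w'$ is the sum of the $w_\xi$ with
\[
\xi_{13},\xi_{14}\in\fp,\qquad\xi_{23},\xi_{24},\xi_{34}\in\fp^{m-1}.
\]
It is non-zero by \eqref{E:normal}. In each non-zero term, $\xi_{12}$ is a unit and $0=\Pf(\xi)=\xi_{12}\xi_{34}$ in $\fo/\fp^m$. Hence $\xi_{34}=0$, and $w'$ is fixed by $\bar N_{\mathbf n}$. By Lemma~\ref{L:decomp}(3) it is fixed by $K_{\mathbf n}$, and $d(L_{\mathbf n})=2m$.

\smallskip\noindent\emph{Case 2: $m\ge3$, and some $j\ge1$ occurs.}
Then $j'\ge2$. Put $r=\max(m-j',1)$, so that $1\le r\le m-2$, and take $\mathbf n=(m-1-r,1,r,0)$. We have $n_1+n_2=\min(j',m-1)\ge m-j$ and $n_3+n_4\ge m-j'$. So $\bar N_{\mathbf n}$ fixes $w_\xi$. By Lemma~\ref{L:decomp}(1) and (2),
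\[
e_{K_{\mathbf n}}w=e_{\bar N_{\mathbf n}}w\ne0,
\]
and again $d(L_{\mathbf n})=2m$.

\smallskip\noindent\emph{Case 3: $m=1$, or $m=2$ and $j=0$ does not occur.}
Now $w$ is fixed, under $\sigma$, by the elements of $H(\fo)$ that lie in $P'$ modulo $\fp$. Its translates $w_\ell$ are thus indexed by the isotropic lines $\ell\subset\Lambda/\fp\Lambda$. Let $S_1$ be the sum of the $w_\ell$ with $\ell\perp e_1$ and $\ell\ne\ff e_1$. Let $S_2$ be the sum of those with $\ell\not\perp e_1$. For an isotropic subspace $U$, put $w_U=\sum_{\ell\subset U}w_\ell$.

Suppose that $m=2$. If $w_U=0$ for all isotropic planes $U$, then summing over the $U\subset e_1^\perp$ with $e_1\notin U$ gives $S_1=0$. Summing over the $U$ containing $e_1$ then gives $w=0$, which is false. So $w_U\ne0$ for $U=\ff e_1+\ff e_2$. Since $\tau$ preserves $P''$, this vector is fixed by $K_{(1,1,0,0)}$ under $\sigma'$.

Suppose that $m=1$, and that $w_U=0$ for all Lagrangians $U$ in the family of $U_0=\langle e_1,\dots,e_4\rangle$. Summing over those that contain $e_1$, and then over all of them, gives
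\[
(q^3+q^2+q+1)w+(q+1)S_1=0,\qquad w+S_1+S_2=0 .
\]
Thus $S_1=-(q^2+1)w$ and $S_2=q^2w$. Now (H3) at $z=e_1$ reads
\[
q^4w=(q-1)(w+S_1)-S_2=-q^3w,
\]
which is impossible. So $w_{U_0}\ne0$. Since $\tau$ exchanges $P$ and $P'$, this vector is fixed by $K_{(1,0,0,0)}$ under $\sigma'$.
\end{proof}

\section{From quadratic lattices to paramodular vectors}\label{S:up}
The aim of this section is the following converse.

\begin{prop}\label{P:up}
Suppose that $m$ is the least integer with $\sigma'^{\,K_{L(m)}}\ne0$. Then $\pi^{K(\fp^{m'})}\ne0$ for some $m'\le m$.
\end{prop}

\subsection{Invariance under similitudes}

\begin{lm}\label{L:sim}
For every $m\ge0$, a vector of $\sigma'^{\,K_{L(m)}}$ is fixed by the stabilizer in $H(\fo)$ of the line spanned by $u$ in $\Lambda/\fp^m\Lambda$.
\end{lm}

\begin{proof}
This stabilizer is generated by $K_{L(m)}$ and the $d_t$ with $t\in\fu^m$. So it suffices to show that these $d_t$ act trivially on $\sigma'^{\,S(\fp^m)}$. They commute with $H(\fo)$ modulo $S(\fp^m)$. Hence this space is a direct sum of $H(\fo)$-stable eigenspaces for them. Let $R$ be a non-zero eigenspace.

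Let $\SO(\Lambda)$ act on $R$ through $\sigma$. Each irreducible constituent occurs in $\cS(V^3)$, so it has a non-zero vector fixed by the stabilizer of some triple in $V^3$. The vectors of $\Lambda$ orthogonal to the triple contain a primitive sublattice of rank $5$. Let $B$ be its reduction modulo $\fp$.

We claim that $B$ contains a hyperbolic plane. Otherwise its isotropic vectors form a subspace $B_0\subset B^\perp$ with $B/B_0$ anisotropic, hence of dimension at most $2$. Then $\dim B_0=3$ and $B=B_0^\perp$. But $B_0^\perp/B_0$ is split, which proves the claim.

By Hensel's lemma the hyperbolic plane lifts. So the stabilizer of the triple contains an $\SO(\Lambda)$-conjugate of $\{d'_t\mid t\in\fo^\times\}$. Thus $R$ contains a non-zero vector fixed by all $\sigma(d'_t)=\sigma'(d_t)$, and the eigencharacter of $R$ is trivial.
\end{proof}

For $J\in\Alt(\fo)\cap\GL_4(\fo)$, put
\[
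N_J=\{n(b)\mid b\in\Alt(\fo),\ J\cdot b\in\fp^m\},
\]
and define $\bar N_J$ in the same way.

\begin{lm}\label{L:vector}
Let $m$ be as in Proposition~\ref{P:up}. There is a vector $v$ with the following properties for the action $\sigma$.
\begin{itemize}
\item[(a)] It is fixed by the $d_t$ with $t\in\fo^\times$, and by $N_J$ and $\bar N_{J'}$ for some $J,J'\in\Alt(\fo)\cap\GL_4(\fo)$.
\item[(b)] $e_{\GL_4(\fo)}v\ne0$.
\item[(c)] If $m=0$, then $v$ is fixed by $\SO(\Lambda)$. If $m\ge1$, then $e_{S(\fp^{m-1})}v=0$.
\end{itemize}
\end{lm}

\begin{proof}
Take $0\ne v\in\sigma'^{\,K_{L(m)}}$. For $m=0$ it is fixed by $H(\fo)$, by Lemma~\ref{L:sim}, and we are done. Let $m\ge1$.

For $y\in\Lambda'$, the elements $n'(y)$ and $\bar n'(y)$ lie in $K_{L(m)}$ when $(y,u)\in\fp^m$. By \eqref{E:Pf}, the vector $v$ is therefore fixed under $\sigma$ by groups $N_J$ and $\bar N_{J'}$ with $\Pf(J)$ and $\Pf(J')$ units. By Lemma~\ref{L:sim}, it is also fixed by the subgroup $M_J\subset M(\fo)$ that preserves the line spanned by $J$ modulo $\fp^m$. This subgroup contains the $d_t$, which proves (a).

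By Lemma~\ref{L:cyclic}(2) and the minimality of $m$, no non-zero vector of $\sigma'^{\,K_{L(m)}}$ is fixed by $\sigma(N(\fp^{m-1}))$. In particular $e_{H(\fp^{m-1})}v=0$. Together with \eqref{E:cong} and (a), this proves (c).

Write $v=\sum_{a\in\fo/\fp^m}v_a$, where $\sigma(n(b))v_a=\psi_m(aJ\cdot b)v_a$ for $b\in\Alt(\fo)$. Let $v^*$ be the part of the sum in which $a$ is a unit. It is non-zero, since $v$ is not fixed by $N(\fp^{m-1})$. For $h\in M(\fo)$, project $\sigma(h)v$ onto the characters $\psi_m(aJ\cdot b)$ with $a$ a unit. The result is $v^*$ if $h\in M_J$, and zero otherwise. Hence $e_{M(\fo)}v\ne0$, which implies (b).
\end{proof}

\subsection{Lattice functions}
For a lattice $\cL\subset W$, let $\varphi_{\cL}\in\cS(W^4)$ be the characteristic function of $\cL^4$. Its Fourier transform is a multiple of $\varphi_{\cL^\vee}$.

\begin{lm}\label{L:lattice}
\begin{itemize}
\item[(1)] The $\varphi_{\cL}$ span $\cS(W^4)^{\GL_4(\fo)}$.
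\item[(2)] For $r\ge0$, the function $e_{N(\fp^r)}\varphi_{\cL}$ is a linear combination of the $\varphi_{\cL'}$ with
\[
\cL\cap\fp^{-r}\cL^\vee\subset\cL'\subset\cL,\qquad\langle\cL',\cL'\rangle\subset\fp^{-r}.
\]
\item[(3)] If $\cL$ has type $(a_1,a_2,a_3)$, $0\le r\le m$ and $a_2\ge-r$, then
\[
e_{N_J\cap N(\fp^r)}\varphi_{\cL}=e_{N(\fp^r)}\varphi_{\cL}.
\]
\end{itemize}
Statements $(2)$ and $(3)$ also hold for $\bar N$, with the conditions imposed on the dual lattices.
\end{lm}

\begin{proof}
Two quadruples that generate the same submodule of a finite $\fo$-module differ by an element of $\GL_4(\fo)$. So an invariant function, periodic under $\cL_0^4$, depends only on the lattice $\cL_0+\sum\fo T_i$. M\"obius inversion gives (1).

The function in (2) is the characteristic function of the set of $T\in\cL^4$ with $\Gr(T)\in\Alt(\fp^{-r})$. This set is the union of the $\cL'^4$ listed in (2). The list is closed under intersection, so (2) follows by inclusion and exclusion.

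In (3), averaging over $N_J\cap N(\fp^r)$ imposes the condition that $\Gr(T)\in aJ+\Alt(\fp^{-r})$ for some $a\in\fp^{-m}$. For $T\in\cL^4$, the hypothesis on $a_2$ shows that $\Gr(T)$ is congruent modulo $\fp^{-r}$ to a matrix of rank at most $2$. Apply both congruences to a primitive vector in the kernel of that matrix. Since $J\in\GL_4(\fo)$, we get $a\in\fp^{-r}$. This proves (3).

The last assertion follows by conjugating with $w_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:up}]
Let $v$ be as in Lemma~\ref{L:vector}, and let $\langle\cdot,\cdot\rangle_\sigma$ be an invariant inner product. For $\varphi\in\omega$, let $\Phi(\varphi)$ be the linear form $v'\mapsto\langle[\varphi,v'],v\rangle_\sigma$ on $\pi$. The map $\Phi$ is invariant under $N_J$ and $\bar N_{J'}$.

Call a lattice $\cL$ \emph{good} if $\Phi(\varphi_{\cL})\ne0$. Since the $d_t$ fix $v$, the form $\Phi(\varphi_{\cL})$ is $K(\cL)$-invariant. So $\pi^{K(\cL)}\ne0$ for every good $\cL$. Moreover $K(\cL)=K(\cL^\vee)$, and similitudes shift the three entries of a type by a common integer. Hence
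\begin{equation}\label{E:conj}
K(\cL)\text{ is conjugate to }K(\fp^{a_3-a_1})\quad\text{if }a_2\in\{a_1,a_3\}.
\end{equation}

\smallskip\noindent\emph{Step 1: we may assume that there is a good integral lattice.}
A good lattice $\cL$ exists by (b) and Lemma~\ref{L:lattice}(1). Replacing $v$ by $\sigma(w_0)v$ preserves (a)--(c) and replaces the good lattices by their duals. A type has only three entries, so duality changes the sign of $a_2$. We may thus assume that $a_2\ge0$. By Lemma~\ref{L:lattice}(3) with $r=0$,
\[
\Phi(e_{N(\fo)}\varphi_{\cL})=\Phi(e_{N_J}\varphi_{\cL})=\Phi(\varphi_{\cL})\ne0 .
\]
By Lemma~\ref{L:lattice}(2), some integral lattice is good.

\smallskip\noindent\emph{Step 2: a good integral lattice $\cL$ with minimal $a_3$ has $a_3\le\max(m,1)$.}
Suppose not, and put $r=a_3-1$. Since $r\ge m$, the map $\Phi$ is invariant under $\bar N(\fp^r)$. By Lemma~\ref{L:lattice}(2) for $\bar N$, there is a good lattice $\cL'\subset\cL+\fp^r\cL^\vee$ whose type has all entries at most $r$. The type of $\cL+\fp^r\cL^\vee$ is obtained from that of $\cL$ by replacing each entry equal to $a_3$ by $a_3-2\ge0$. So $\cL'$ is integral, which contradicts minimality.

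\smallskip\noindent\emph{Step 3: conclusion.}
Let $\cL$ be as in Step 2. If $m=1$, then all $a_i$ lie in $\{0,1\}$, and we are done by \eqref{E:conj}.

Let $m\ge2$. Then $\varphi_{\cL}$ is fixed by $\Gamma_0(\fp^m)$. Suppose that $a_2\le m-1$. Lemma~\ref{L:lattice}(3) for $\bar N$, with $r=m-1$, gives
\[
\Phi(\varphi_{\cL})=\Phi(e_{\bar N(\fp^{m-1})}\varphi_{\cL})=\Phi(e_{\Gamma_0(\fp^{m-1})}\varphi_{\cL}).
\]
This vanishes by (c), because $\Gamma_0(\fp^{m-1})\supset S(\fp^{m-1})$. But $\cL$ is good. So $\cL$ has type $(a_1,m,m)$ with $a_1\ge0$, and we are done by \eqref{E:conj}.

Finally let $m=0$. Choose a symplectic basis of a unimodular lattice $\cL_0$ such that $\cL=\bigoplus(\fo x_i\oplus\fp^{a_i}y_i)$. In the corresponding second model, $\varphi_{\cL_0}$ is the characteristic function of $\Lambda^3$, and $\varphi_{\cL}$ is a function on $(\Lambda/\fp\Lambda)^3$. By (c), $\Phi$ is non-zero on some $\SO(\Lambda)$-invariant function on $(\Lambda/\fp\Lambda)^3$.

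By Witt's theorem, the orbit of $z:\ff^3\to\Lambda/\fp\Lambda$ is determined by $\ker z$ and $Q\circ z$. Here the orthogonal and special orthogonal groups have the same orbits, because $z$ is fixed by a reflection (see the proof of Lemma~\ref{L:sim}). So the invariant functions are spanned by the products of a character of $Q\circ z$ with the characteristic function of a condition $\ker z\supset U$. Each such product is a multiple of a translate of $\varphi_{\cL_0}$ under the Siegel parabolic subgroup of $\Sp(W)$. Hence some unimodular lattice is good.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\subsection{Reduction to the tempered case}
Let $\pi$ be the Langlands quotient of ${\rm Ind}(\delta\otimes\chi)$, where $\delta$ is an irreducible tempered representation of a Levi subgroup and $\chi$ is unramified. By generic irreducibility (\cite[Chapter VI]{Ren}), there is a unitary unramified $\chi'$ such that $\pi'={\rm Ind}(\delta\otimes\chi')$ is irreducible. Then $\pi'$ is tempered, and $c_{\pi'}=c_\pi$ by (F3).

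The dimension of the $K(\fp^m)$-fixed vectors in an induced representation does not depend on the unramified twist. Hence
\[
\dim\pi^{K(\fp^m)}\le\dim\pi'^{\,K(\fp^m)} .
\]
If $\pi$ is generic, then so are $\delta$ and $\pi'$. In this case $\pi$ equals its standard module (\cite{HM}), and the two dimensions agree. Both parts of Theorem~\ref{T:main} for $\pi$ thus follow from those for $\pi'$.

\subsection{Proof of the tempered case}

\begin{lm}\label{L:raise}
If $\pi$ is tempered and $\pi^{K(\fp^m)}\ne0$, then $\pi^{K(\fp^{m+1})}\ne0$.
\end{lm}

\begin{proof}
Write a lattice of type $(0,0,m)$ as $\cL^0\perp\cM$, with $\cL^0$ unimodular of rank $4$. Let $v$ be a unit vector fixed by its stabilizer. For $g\in\Sp(W)$, the vector $\pi(g)v$ depends only on the lattice $g(\cL^0\perp\cM)$. This assignment is equivariant for all similitudes with unit factor. Write $v_{\cM'}$ for the vector attached to $\cL^0\perp\cM'$.

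Let $\cN\subset F\cM$ have volume $q^{-1}\vol(\cM)$. The integral lattices that contain $\cL^0\perp\cN$ with index $q$ are the $q+1$ lattices $\cL^0\perp\cM'$ with $[\cM':\cN]=q$. So the sum of the corresponding $v_{\cM'}$ is fixed by $K(\cL^0\perp\cN)$.

If $\pi^{K(\fp^{m+1})}=0$, then all these sums vanish. The radial function $\langle v_{\cM'},v\rangle$ on the tree of $\SL_2(F)$ then takes the value $(-q)^{-r}$ at distance $2r$ from $\cM$. But Harish-Chandra's bound for tempered matrix coefficients of $\Sp_6(F)$ along a long-root $\SL_2$ is $O(q^{-3r}r^A)$ for some $A$. This is a contradiction.
\end{proof}

Let $\pi$ be tempered. If $\pi^{K(\fp^m)}\ne0$, then by Proposition~\ref{P:down} some irreducible summand $\rho$ of $\sigma'|_{\SO(V)}$ has a non-zero $K_L$-fixed vector with $d(L)\le2m$. By (F2) and Proposition~\ref{P:conductor}(1), we get $c_\pi=c(\rho)\le2m$. This proves (1).

Suppose that $\pi$ is also generic. Then $\sigma'$ is generic by (F1). Consider the Rankin--Selberg integrals for $\SO_8\times\GL_3$ (see \cite{Kap}). They are $\SO_7(F)$-invariant pairings between a generic representation of $\SO_8(F)$ and the representation of $\SO_7(F)$ induced from $\kappa|\det|^s$, where $\kappa$ is a generic representation of $\GL_3(F)$. For ${\rm Re}(s)\gg0$ they converge and are not identically zero. Conjugating in $H$, we may take this $\SO_7(F)$ to be the stabilizer of $u$.

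Choose $\kappa$ unramified, and choose $s$ so that the induced representation is irreducible. Then $\sigma'|_{\SO_7(F)}$ has an irreducible unramified quotient. So $\sigma'$ has a non-zero vector fixed by the stabilizer of $u$ in $\SO(\Lambda)$. By smoothness, this vector is fixed by $K_{L(m)}$ for large $m$.

Let $m_0$ be the least integer with $\sigma'^{\,K_{L(m_0)}}\ne0$. By (F2) and Proposition~\ref{P:conductor}(2), we have $c_\pi=2m_0$. By Proposition~\ref{P:up} and Lemma~\ref{L:raise}, we have $\pi^{K(\fp^m)}\ne0$ for all $m\ge m_0$. Together with (1), this proves (2), and the proof of Theorem~\ref{T:main} is complete.\qed

\subsection{Failure of uniqueness}

\begin{prop}\label{P:example}
Let $p$ be odd, let $\chi$ be a ramified quadratic character of $F^\times$, and let $\lambda$ be the similitude character. Let $\pi=\pi_0\otimes(\chi\circ\lambda)$, where $\pi_0$ is an irreducible tempered unramified principal series of $\PGSp_6(F)$. Then $c_\pi=8$ and $\dim\pi^{K(\fp^4)}\ge3$.
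\end{prop}

\begin{proof}
The representation $\spin\circ\phi_\pi$ is a sum of eight unramified twists of $\chi$, so $c_\pi=8$. Let $\cL$ have type $(0,0,4)$. The dimension of $\pi^{K(\cL)}$ is the number of $K(\cL)$-orbits of complete isotropic flags whose stabilizer lies in $\ker(\chi\circ\lambda)$.

The module $D=\cL^\vee/\cL\simeq(\fo/\fp^4)^2$ has basis $x=\varpi^{-4}x_3$, $y=\varpi^{-4}y_3$. The vectors
\[
z_1=x_1+\varpi^2x+\varpi^3y,\qquad z_2=y_1+\varpi x,\qquad x_2
\]
of $\cL^\vee$ are mutually orthogonal. Consider the flags $(X_i)$ defined by the ordered triples $(z_1,z_2,x_2)$, $(z_1,x_2,z_2)$ and $(x_2,z_1,z_2)$. The images of the $X_i\cap\cL^\vee$ in $D$ form the chains
\[
(D_1,D_2,D_2),\qquad(D_1,D_1,D_2),\qquad(0,D_1,D_2),
\]
where $D_1=\langle\varpi^2x+\varpi^3y\rangle$ and $D_2=\langle\varpi x,\varpi^3y\rangle$. So the three flags lie in distinct orbits.

Let $g\in K(\cL)$ fix one of these flags, and let it act on $D$ by $x\mapsto ax+cy$, $y\mapsto bx+dy$. Since $g$ preserves $D_2$, we have $c\in\fp^2$. Since it also preserves $D_1$, we have $a\equiv d\bmod\fp$. Hence $\lambda(g)\equiv ad-bc\equiv a^2\bmod\fp$, and $\chi(\lambda(g))=1$.
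\end{proof}

\end{document}
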